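# Definable Isometric Embeddings of Arithmetic Quotients and of Weil–Petersson Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every arithmetic quotient of a symmetric space has a proper isometric embedding into a Euclidean space which is definable in an o-minimal structure (Theorem 1). We also find a definable isometric embedding for the Weil–Petersson metric of any one-parameter Calabi–Yau family (Theorem 2). This proves a conjecture of Grimm, Prieto and van Vliet for these two classes of moduli spaces. In contrast, the unit tangent bundle of a modular curve has no definable isometric immersion (Theorem 3).

*Key words and phrases.* O-minimal structures, isometric embeddings, locally symmetric spaces.

## 1 Introduction

Every Riemannian manifold embeds isometrically into a Euclidean space [N1]. For a noncompact manifold, the construction has infinitely many steps and gives no finiteness at infinity. We ask when the embedding can be chosen definable in an o-minimal structure.

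We write $|df|^2=\sum df_i^2$ for a map $f=(f_i)$, so that $f$ is *isometric* for a metric $g$ if $|df|^2=g$. The hyperbolic plane has no definable isometric embedding, because the part of a definable $d$-dimensional set in a ball of radius $R$ has volume $O(R^d)$ [YC]. A hyperbolic cusp has one, namely the pseudosphere.

Grimm, Prieto and van Vliet [GPV] conjectured that the moduli spaces occurring in quantum gravity have definable isometric embeddings. This would explain the Euclidean volume growth proposed in [D]. The main mathematically defined examples are arithmetic quotients and Calabi–Yau moduli spaces. Bakker, Klingler and Tsimerman [BKT] showed that arithmetic quotients are definable manifolds, which provides embeddings that ignore the metric. Compact quotients are covered by the analytic embedding theorem [N2]. We know of no earlier general result for noncompact ones.

For a positive integer $r$, let $\mathcal R_r$ be the structure $\mathbf R_{\rm an,exp}$ [DM]. Let $\mathcal R_\infty$ be its Pfaffian closure. This is o-minimal, and in it a primitive of a definable continuous function of one variable is definable [Sp].

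Let $\mathbf G$ be a connected semisimple group over $\mathbf Q$, and $X$ its symmetric space. We give $X$ a metric defined by a positive multiple of the Killing form on each $\mathbf Q$-simple factor. An *arithmetic quotient* is $M=\Gamma\backslash X$ for an arithmetic group $\Gamma\subset\mathbf G(\mathbf Q)$. As in [BKT], a map on $M$ is *definable* if its lift is definable on each of finitely many semialgebraic Siegel sets which cover $M$.

**Theorem 1.** *Let $M=\Gamma\backslash X$ be an arithmetic quotient, and let $1\le r\le\infty$. If $\Gamma$ is torsion-free, then $M$ has a proper $C^r$ isometric embedding into a Euclidean space, definable in $\mathcal R_r$.*

*For arbitrary $\Gamma$ there is a proper continuous injection of $M$ into a Euclidean space, definable in $\mathcal R_r$, whose lift is $C^r$ and isometric on each submanifold of $X$ consisting of the points with a given stabilizer.*

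There is no restriction on the rank. The theorem applies, for example, to the moduli spaces of flat tori and of polarized abelian varieties, with their orbifold points. The exponential function cannot be omitted. Indeed, along the ray $iy$ of a modular curve, the unit vector $yf_y$ is definable and so has a limit $v$. Hence $f\sim v\log y$, which is impossible in $\mathbf R_{\rm an}$.

**Corollary.** *Let $S\to\Gamma\backslash D$ be the period map of a polarized integral variation of Hodge structure on a smooth quasi-projective variety, with $\Gamma$ torsion-free and arithmetic. Then the (possibly degenerate) Hodge metric of $S$ is $|df|^2$ for a $C^r$ map $f$ definable in $\mathcal R_r$.*

Indeed, the composite $S\to\Gamma\backslash D\to\Gamma\backslash X$ is definable in $\mathbf R_{\rm an,exp}$ by [BKT]. The period map is horizontal, and $D\to X$ is isometric on horizontal vectors. So we compose with the map of Theorem 1.

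Suppose next that the smallest nonzero step of the Hodge filtration is a line bundle, as for a Calabi–Yau family. The *Weil–Petersson metric* has Kähler form $-i\partial\bar\partial\log\|\Omega\|^2$, where $\Omega$ is a local holomorphic generator of that bundle and $\|\ \|$ is the Hodge norm. It may be incomplete and have unbounded curvature.

**Theorem 2.** *Let $S$ be a smooth complex algebraic curve with such a polarized integral variation, and assume that the Weil–Petersson metric is positive. Then $S$ with this metric has a $C^\infty$ isometric embedding into a Euclidean space, definable in $\mathcal R_\infty$.*

We do not prove the conjecture for general Weil–Petersson metrics in several parameters. It cannot follow from definability of the metric, completeness, bounded curvature and finite volume alone, by the next example.

**Theorem 3.** *Let $\Gamma\subset PSL_2(\mathbf Z)$ be torsion-free of finite index. The unit tangent bundle $\Gamma\backslash PSL_2(\mathbf R)$ of the modular curve, with the Sasaki metric, has no $C^1$ isometric immersion into a Euclidean space definable in an o-minimal expansion of $\mathbf R_{\rm an}$.*

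To prove Theorem 1 we subtract from the metric the form $|d\Psi|^2$ of an explicit map $\Psi$ into a Weyl chamber. The remainder is a finite weighted sum of metrics which stay nondegenerate at infinity, on suitable quotients of the ends. These are embedded by the analytic theorem.

## 2 Preparations

Fix $r$, with $\infty+1=\infty$. From now on definable means definable in $\mathcal R_r$.

We use the theorem that *every real analytic Riemannian manifold has a real analytic isometric embedding into a Euclidean space* ([N2] and [GJ] in the compact case, [G, 3.1.7] in general). We must extend it to metrics which involve cutoff functions.

**Definition 1.** For finite $r$, a function on $\mathbf R$ is *$r$-simple* if it is $C^r$ and piecewise polynomial with finitely many pieces. It is *$\infty$-simple* if it is $C^\infty$ and definable. A function on an analytic manifold is *of class $A^r$* if it is locally of the form
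$$A\big(x,\phi_1(t_1(x)),\ldots,\phi_l(t_l(x))\big),$$
where $A$ and the $t_j$ are analytic and the $\phi_j$ are $r$-simple. A tensor is of class $A^r$ if its coefficients are. Note that the derivatives of an $A^{r+1}$ function are of class $A^r$.

If a map $F$ has constant norm $\delta$, then for any function $\rho$,
$$|d(\rho F)|^2=\rho^2|dF|^2+\delta^2d\rho^2.\tag{1}$$
Patching by maps into small spheres is a classical device, which goes back to Nash's work (see [G]). For each $\delta>0$ there is an injective analytic isometric map $\iota_\delta$ from $\mathbf R^m$ into a sphere of radius $\delta$ centered at 0. It sends each coordinate $t$ to
$$\delta(2m)^{-1/2}\big(e^{iat},e^{i\sqrt2at}\big),\qquad 3a^2\delta^2=2m.$$

**Lemma 1.** *Let $h$ be a Riemannian metric of class $A^r$ on an analytic manifold $Z$. Let $K\subset Z$ be compact and $\delta>0$. Then there is an injective $C^r$ map $F$ on a neighborhood of $K$, locally definable in analytic charts, such that $|F|=\delta$ and $|dF|^2=h$.*

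*Proof.* Regard $Z$ as a closed analytic submanifold of a Euclidean space, by Grauert's theorem. Cover $K$ by finitely many open balls $B_\nu$, with centers $x_\nu$, such that $h$ has a single expression as in Definition 1 near each $\overline{B_\nu}$. Choose $(r+1)$-simple functions of $|x-x_\nu|^2$ which are positive on $B_\nu$ and zero elsewhere. Divide them by the square root of the sum of their squares. This gives functions $\chi_\nu$ on $\bigcup B_\nu$ with $\sum\chi_\nu^2=1$.

Let $K'\subset\bigcup B_\nu$ be a compact neighborhood of $K$. Choose $\eta>0$ so that $h'=h-\eta^2\sum d\chi_\nu^2$ is positive on $K'$. Near $K_\nu=\overline{B_\nu}\cap K'$ we can write
$$h'=Q\big(x,\phi_1(t_1(x)),\ldots,\phi_l(t_l(x))\big),$$
where $Q(x,y)$ is a quadratic form on $T_xZ$ depending analytically on $(x,y)$.

Choose a constant $C$ larger than all $|\phi_j'|$ on a compact interval whose interior contains the sets $t_j(K_\nu)$. Let $\psi_j$ be a primitive of $(C^2-\phi_j'^2)^{1/2}$ there. It is $C^r$. It is definable, because for finite $r$ it is analytic on each of finitely many closed subintervals, and for $r=\infty$ primitives are definable.

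On an open subset of $Z\times\mathbf R^l\times\mathbf R^l$, consider the analytic form
$$\tilde Q=Q(x,y)-\epsilon C^2\sum dt_j^2+\epsilon\sum(dy_j^2+dy_j'^2).$$
Set $J(x)=(x,(\phi_j(t_j(x)))_j,(\psi_j(t_j(x)))_j)$. Then $J^*\tilde Q=h'$, and for small $\epsilon>0$ the form $\tilde Q$ is positive on a neighborhood of $J(K_\nu)$. Compose $J$ with an analytic isometric embedding of this neighborhood and then with $\iota_\eta$. We obtain an injective locally definable $C^r$ map $F_\nu$ near $K_\nu$, with $|F_\nu|=\eta$ and $|dF_\nu|^2=h'$.

By (1), the map $(\chi_\nu F_\nu)_\nu$ induces $h$ on the interior of $K'$. It is injective, since it determines each $\chi_\nu$, and also $F_\nu$ where $\chi_\nu\ne0$. We compose it with $\iota_\delta$. ∎

We now recall reduction theory. Assume that $\Gamma$ is neat. All parabolic subgroups are defined over $\mathbf Q$, and $\mathbf G$ is one of them. Let $k$ be the $\mathbf Q$-rank, and $\mathfrak a$ the real Lie algebra of a maximal split torus, with its inner product.

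Regard the simple roots $\alpha_1,\ldots,\alpha_k$ as vectors of $\mathfrak a$, and let $\varpi_1,\ldots,\varpi_k$ be the dual basis. We have $\langle\alpha_i,\alpha_j\rangle\le0$ for $i\ne j$. For $I\subset\{1,\ldots,k\}$, let $\mathfrak a_I$ be the span of the $\varpi_i$, $i\in I$, and $\pi_I$ the orthogonal projection onto it. Then $\pi_I\alpha_j=0$ for $j\notin I$, and the $\pi_I\alpha_i$, $i\in I$, are linearly independent.

A parabolic subgroup $P$ is *of type $I$* if it is conjugate to the standard one with split component $\mathfrak a_I$. Let $N_P$ be its real unipotent radical, and set $\Gamma_P=\Gamma\cap P$. We have the horospherical decomposition
$$X=N_P\times\mathfrak a_I\times X_P,\qquad x=(n,H_P(x),z),$$
in which the metric is ([B2, Proposition 4.3])
$$g=|dH_P|^2+g_P+\sum_\beta e^{-2\beta(H_P)}h_\beta.\tag{2}$$
Here $g_P$ is an analytic metric on $X_P$, and $\beta$ runs over the roots of $\mathfrak a_I$ in $\operatorname{Lie}N_P=\bigoplus\mathfrak n_\beta$. Each $h_\beta$ is a positive definite quadratic form, analytic in $z$, in the $\mathfrak n_\beta$-component of $n^{-1}dn$. The group $\Gamma_P$ preserves $H_P$, $g_P$ and each $h_\beta$. We identify $\beta=\sum_{i\in I}\beta_i\alpha_i|_{\mathfrak a_I}$ with $(\beta_i)\in\mathbf N^I$, and order $\mathbf N^I$ componentwise.

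The function $H_P$ is determined up to a constant. Choose the constants $\Gamma$-equivariantly for maximal $P$. For general $P$, require $\pi_{\{i\}}H_P=H_{P'}$ for each $i\in I$, where $P'\supset P$ is of type $\{i\}$. Then $H_{P'}=\pi_{I'}H_P$ for every $P'\supset P$, where $I'$ is the type of $P'$.

The letter $B$ denotes a minimal parabolic subgroup. For a constant $c$, we say that $B$ *reduces* $x$ if $\langle\alpha_i,H_B(x)\rangle>-c$ for all $i$. There are $c,c'>0$ with the following properties ([B1, §§12–15]; this formulation is Harder's [H]).

* **(R1)** There are finitely many $\Gamma$-conjugacy classes of parabolic subgroups, and $\Gamma_B$ acts cocompactly on $N_B\times X_B$.
* **(R2)** For each $x$ there is $B$ with $\langle\alpha_i,H_B(x)\rangle\ge1-c$ for all $i$.
* **(R3)** If $B$ and $B'$ reduce $x$ and $\langle\alpha_i,H_B(x)\rangle>c'$, then $B$ and $B'$ lie in the same parabolic subgroup of type $\{i\}$.

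A Siegel set is obtained by restricting the $N_B\times X_B$ component of the points reduced by $B$ to a bounded set. Finitely many of these sets cover $M$.

**Definition 2.** Let $\sigma$ be a nondecreasing $(r+1)$-simple function with $\sigma(t)=t$ for $t\le1/2$ and $\sigma(t)=1$ for $t\ge1$. Set $T=c'+16\sum|\alpha_i|^2$ and $U=T-\log\sigma$. For $p\in(0,\infty)^k$, set
$$\Psi(p)=\sum U(p_i)\varpi_i,\qquad\Theta(p)=\Psi(p)-\sum p_i^2\alpha_i.$$

We will use $p$ as coordinates on $\mathfrak a$ through $\Theta$. Then $\Psi$ is a smoothed nearest point projection onto a translated Weyl chamber. The hyperplanes $p_i=0$ play the role of the Borel–Serre boundary [BS].

Consider the region where $p_j>1$ for all $j\notin I$. There $\Psi$ and $\pi_I\Theta$ depend only on $p_I=(p_i)_{i\in I}$, and $d\Psi$ takes values in $\mathfrak a_I$. Since $\langle\alpha_i,d\Psi\rangle=-(\sigma'/\sigma)(p_i)\,dp_i$, we have
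$$|d(\pi_I\Theta)|^2=|d\Psi|^2+\lambda_I,\qquad
\lambda_I=4\sum_{i\in I}\frac{p_i\sigma'(p_i)}{\sigma(p_i)}dp_i^2+4\Big|\sum_{i\in I}p_i\,dp_i\,\pi_I\alpha_i\Big|^2.\tag{3}$$
The point of the definition is that $\lambda_I$ is a Riemannian metric of class $A^r$ on all of $\mathbf R^I$. Indeed, $t\sigma'(t)/\sigma(t)$ is nonnegative and equals 1 for $t\le1/2$. So the first sum controls $dp_i$ when $p_i=0$, and the second controls it when $p_i\ne0$.

In the same region and for $i\in I$, the difference $\langle\alpha_i,\pi_I\Theta\rangle-U(p_i)$ is a polynomial in $p_I$. Hence for $\beta\in\mathbf N^I$,
$$q_\beta:=e^{-\beta(\pi_I\Theta)}=e^{\text{(polynomial in }p_I)}\prod_{i\in I}\sigma(p_i)^{\beta_i}\tag{4}$$
extends to a function of class $A^{r+1}$ on $\mathbf R^I$. We have $q_0=1$ and $q_{\beta+\gamma}=q_\beta q_\gamma$.

**Lemma 2.** *For each constant $C$, the set of $p$ with $\langle\alpha_j,\Theta(p)\rangle\ge-C$ for all $j$ is bounded. The map $\Theta:(0,\infty)^k\to\mathfrak a$ is a definable $C^{r+1}$ diffeomorphism.*

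*Proof.* For such a $p$, set $J=\{j:p_j>1\}$ and $v=\sum_{j\in J}p_j^2\alpha_j$. Then
$$-C\sum_{j\in J}p_j^2\le\langle v,\Theta(p)\rangle=T\sum_{j\in J}p_j^2-|v|^2-\Big\langle v,\sum_{i\notin J}p_i^2\alpha_i\Big\rangle.$$
The roots are independent, so $|v|^2\le\text{const}\cdot|v|$. This proves the first statement.

If $\Theta(p)$ stays bounded, then so does $p$, and hence so do the $U(p_i)$. The latter keeps the $p_i$ away from 0. Thus $\Theta$ is proper. It is a local diffeomorphism by (3) with $I=\{1,\ldots,k\}$. Therefore it is a covering of $\mathfrak a$, and so a diffeomorphism. ∎

Set $p^B(x)=\Theta^{-1}(H_B(x))$. Note that
$$p_i<4\quad\text{implies}\quad\langle\alpha_i,\Theta(p)\rangle\ge T-p_i^2|\alpha_i|^2>c'.\tag{5}$$

**Lemma 3.** *The vector $\Psi(p^B(x))$ and the numbers $\min(p_i^B(x),4)$ are independent of the choice of $B$ reducing $x$. If $p_i^B(x)<4$, so is the parabolic subgroup of type $\{i\}$ containing $B$.*

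*Proof.* The last statement follows from (5) and (R3).

Let $B$ and $B'$ reduce $x$, with coordinates $p$ and $p'$. Set $I=\{i:\min(p_i,p_i')<4\}$. Then $B$ and $B'$ lie in the same subgroup of type $I$, so $\pi_I\Theta(p)=\pi_I\Theta(p')$. For $j\notin I$ we have $U(p_j)=U(p_j')=T$. Hence $v=\Psi(p)-\Psi(p')$ lies in $\mathfrak a_I$, and
$$0=\langle\Theta(p)-\Theta(p'),v\rangle=|v|^2-\sum_i(p_i^2-p_i'^2)\big(U(p_i)-U(p_i')\big).$$
Since $U$ is nonincreasing, $v=0$. It follows that $\sum_{i\in I}(p_i^2-p_i'^2)\pi_I\alpha_i=0$, and so $p_I=p'_I$. ∎

Reducing is an open condition, and all choices are $\Gamma$-equivariant. So $\Psi$ is a $C^r$ map on $M$. The same holds for every $C^r$ function of $p$ which depends only on the numbers $\min(p_i,4)$.

## 3 Proof of Theorems

*Proof of Theorem 1.* Assume first that $\Gamma$ is neat. We proceed in five steps.

*Step 1: the covering.* Let $M_I$ be the open subset of $M$ where $p_i<4$ for $i\in I$ and $p_j>1$ for $j\notin I$. Let $C_I\subset M_I$ be the closed subset of $M$ where $p_i\le3$ for $i\in I$ and $p_j\ge2$ for $j\notin I$.

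By Lemma 3, each point $x\in X$ over $M_I$ determines a subgroup $P$ of type $I$ which contains every $B$ reducing $x$. This assignment is locally constant and equivariant, and $P$ is its own normalizer. Hence $M_I$ is a disjoint union of open subsets of the spaces $\Gamma_P\backslash X$. Here $P$ runs over representatives of the finitely many $\Gamma$-classes of type $I$.

Let $\kappa$ be an $(r+1)$-simple function with values in $[0,\pi/2]$, equal to 0 for $t\le2$ and to $\pi/2$ for $t\ge3$. Set
$$\chi_I=\prod_{i\in I}\cos\kappa(p_i)\prod_{j\notin I}\sin\kappa(p_j).$$
Then $\chi_I$ is supported in $C_I$, and $\sum_I\chi_I^2=1$.

Let $\Lambda_I\subset\mathbf N^I$ consist of 0, the roots in (2), and the sum $\beta_*$ of these roots. Set
$$\rho_{I,\beta}=\chi_Iq_\beta\quad(\beta\in\Lambda_I),\qquad E=\sum_I\sum_{\beta\in\Lambda_I}d\rho_{I,\beta}^2.$$
Each $\rho_{I,\beta}$ is an $A^{r+1}$ function of $p\in\mathbf R^k$ which depends only on the $\min(p_i,4)$. Thus these functions and the form $E$ are defined on $M$.

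*Step 2: the quotients of the ends.* Fix $P$ of type $I$, and $\beta\in\Lambda_I$. The sum of the $\mathfrak n_\gamma$ with $\gamma\not\le\beta$ is the Lie algebra of a normal $\mathbf Q$-subgroup $N^\beta$ of $P$. The image of $\Gamma_P$ in $P/N^\beta$ is arithmetic and neat, hence discrete and torsion-free. Therefore
$$Z_\beta=\big(\Gamma_P\backslash(N_P/N^\beta\times X_P)\big)\times\mathbf R^I$$
is an analytic manifold. We have $N^0=N_P$ and $N^{\beta_*}=1$. The projection $Z_\beta\to Z_0$ is proper, because $\Gamma\cap N_P$ is cocompact in $N_P$.

The part of $M_I$ belonging to $P$ maps to $Z_\beta$ by $x\mapsto([n,z],p_I)$. For $\beta=\beta_*$ this map is injective, since $p_I$ determines $H_P=\pi_I\Theta$.

Set $h_0=g_P+\lambda_I$. Set $h_{\beta_*}=0$ if $\beta_*$ is neither 0 nor a root. The forms $h_\gamma$ with $\gamma\le\beta$ descend to $Z_\beta$, and their sum is a Riemannian metric there. For small $\epsilon>0$,
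$$m_\beta=\Big(1-\epsilon\sum_{\gamma>\beta}q_{\gamma-\beta}^2\Big)h_\beta+\epsilon\sum_{\gamma<\beta}h_\gamma\qquad(\gamma\in\Lambda_I)$$
is thus a Riemannian metric of class $A^r$ on the part of $Z_\beta$ where all $|p_i|<4$. By (2), (3) and (4), we have on $M_I$
$$g-|d\Psi|^2=\sum_{\beta\in\Lambda_I}q_\beta^2h_\beta=\sum_{\beta\in\Lambda_I}q_\beta^2m_\beta.\tag{6}$$

*Step 3: compactness.* We show that the image of $C_I$ in $Z_0$ lies in a compact set $K_0$, and that $E$ comes from an $A^r$ form near $K_0$.

Let $B\subset P$. For $j\notin I$, the function $b_j=\langle\alpha_j,H_B\rangle$ is an analytic function of $z\in X_P$ alone. Define analytic functions $w_j(z,p_I)$, $j\notin I$, by the nonsingular linear system
$$b_j(z)=T-\sum_{l\notin I}\langle\alpha_j,\alpha_l\rangle w_l-\sum_{i\in I}\langle\alpha_j,\alpha_i\rangle p_i^2,\qquad j\notin I.$$
Let $O_B\subset X_P\times(-4,4)^I$ be the open set where all $b_j>-c$ and all $w_j>1$. On it set $p_j=\sqrt{w_j}$. If $x$ lies over $M_I$ and $B$ reduces $x$, then its coordinates $(z,p_I)$ lie in $O_B$, and $p_j=p_j^B(x)$.

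Conversely, take $(z,p_I)\in O_B$ with all $p_i>0$. The point $x=(1,\pi_I\Theta(p),z)$ depends only on $(z,p_I)$. We have $H_B(x)=\Theta(p)$, since the two vectors have the same projection to $\mathfrak a_I$ and the same products with the $\alpha_j$, $j\notin I$. So $B$ reduces $x$ by (5).

By Lemma 3, the functions $\min(p_j,4)$ of $O_B$ and of $O_{B'}$ agree at such points of $O_B\cap O_{B'}$. They are continuous and even in each $p_i$, so they agree on the whole intersection. Hence they descend to the image $O\subset Z_0$ of $\bigcup_{B\subset P}O_B$. Since $p$ is analytic on each $O_B$, all the $\rho_{I',\beta}$ are of class $A^{r+1}$ on $O$. Thus $E$ is of class $A^r$ there.

Let $K_0\subset O$ be the union, over $B\subset P$, of the images of the closed sets
$$\{(z,p_I):\ p_I\in[0,3]^I,\ b_j\ge1-c,\ w_j\ge4\ \text{ for }j\notin I\}.$$
It contains the image of $C_I$ by (R2). By Lemma 2, continuity and evenness, the $w_j$ are bounded on $O_B$, and hence so are the $b_j$. Each of the closed sets is therefore compact modulo $\Gamma_B$, by (R1).

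There are finitely many $\Gamma_P$-classes of $B\subset P$, because an element of $\Gamma$ conjugating one such $B$ to another normalizes $P$. Consequently $K_0$ is compact. So is its inverse image $K_\beta\subset Z_\beta$.

*Step 4: the embedding.* From now on $Z_\beta$ and $K_\beta$ denote the disjoint unions over the representatives $P$ of type $I$. Choose $\delta>0$ so that $m_0-\delta^2E$ is positive near $K_0$ for every $I$. Lemma 1 gives injective maps $F_{I,\beta}$ near $K_\beta$, of norm $\delta$, such that
$$|dF_{I,0}|^2=m_0-\delta^2E,\qquad|dF_{I,\beta}|^2=m_\beta\quad(\beta\ne0).$$
Pull them back to a neighborhood of $C_I$, and extend $\rho_{I,\beta}F_{I,\beta}$ by zero. Define a $C^r$ map on $M$ by
$$f=\big(\Psi,(\rho_{I,\beta}F_{I,\beta})_{I,\beta}\big).$$
By (1) and (6),
$$|df|^2=|d\Psi|^2+\sum_I\chi_I^2\big(g-|d\Psi|^2-\delta^2E\big)+\delta^2E=g.$$

Suppose that $f(x)=f(x')$. Choose $I$ with $\chi_I(x)>0$. Taking norms gives $\rho_{I,\beta_*}(x')=\rho_{I,\beta_*}(x)>0$. Hence $x$ and $x'$ lie in $M_I$ and have the same image in $Z_{\beta_*}$. Thus $x=x'$.

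If $\Psi(x)$ stays bounded and $B$ reduces $x$, then $H_B(x)=\Psi-\sum p_i^2\alpha_i$ stays bounded by Lemma 2. By (R1), $x$ stays in a compact subset of $M$. So $f$ is a proper isometric embedding.

*Step 5: definability.* On a Siegel set of $B$, the map $p=\Theta^{-1}(H_B)$ is definable and bounded. Hence $\Psi$ and the $\rho_{I,\beta}$ are definable there.

Let $P\supset B$ be of type $I$. On the part of the Siegel set over $C_I$, the $b_j$ are bounded. So the definable map $x\mapsto(n,z,p_I)$ has relatively compact image in $N_P\times X_P\times\mathbf R^I$, and the closure of this image lies over $K_\beta$. Finitely many charts in which $F_{I,\beta}$ is definable cover the closure. Thus $f$ is definable, and the neat case is proved.

For general $\Gamma$, choose a neat normal subgroup $\Gamma'$ of finite index [B1, §17]. The finite group $W=\Gamma/\Gamma'$ acts isometrically and definably on $M'=\Gamma'\backslash X$. If $f$ is the embedding of $M'$ just constructed, then
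$$x\mapsto|W|^{-1/2}\big(f(wx)\big)_{w\in W}\tag{7}$$
is another one, and it is equivariant for a permutation action of $W$. Being injective, it preserves stabilizers. Hence Theorem 1 follows by composing it with the map of the next lemma. ∎

**Lemma 4.** *Let a finite group $W$ act orthogonally on $\mathbf R^m$. There is a definable continuous map $\Phi$ into a Euclidean space whose nonempty fibers are the orbits, which satisfies $|\Phi(x)|=|x|$, and which is $C^r$ and isometric on each set of points with a given stabilizer.*

*Proof.* We use induction on $|W|$. We take the identity on the fixed subspace and pass to its orthogonal complement. So we may assume that every point of the unit sphere $\Sigma$ has a proper subgroup as its stabilizer.

Cover $\Sigma$ by finitely many balls $B_\nu$, whose centers have stabilizers $W_\nu$, such that $w\overline{B_\nu}\cap\overline{B_\nu}=\emptyset$ for $w\notin W_\nu$. By summing bump functions over orbits and normalizing, we get invariant $A^{r+1}$ functions $\chi_\nu\ge0$ which vanish outside $WB_\nu$ and satisfy $\sum\chi_\nu^2=1$.

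For small $\delta\in(0,1)$, the invariant form $g_\Sigma-\delta^2\sum d\chi_\nu^2$ is positive. By Lemma 1 and (7), it is induced by a definable equivariant $C^r$ embedding $u$. Let $\Phi_\nu$ be the map given by the induction hypothesis for the action of $W_\nu$ on the target of $u$.

Define $v_\nu=\chi_\nu\cdot(\iota_\delta\circ\Phi_\nu\circ u)$ on $B_\nu$. Extend it invariantly to $WB_\nu$, and then by zero. Set $v=\big((v_\nu)_\nu,\sqrt{1-\delta^2}\big)$. Then $|v|=1$, and the fibers of $v$ are the orbits.

The stabilizer of a point of $\overline{B_\nu}$ lies in $W_\nu$ and is preserved by $u$. So $v$ is $C^r$ on each set of points with a given stabilizer, and it is isometric there by (1). We set $\Phi(x)=|x|\,v(x/|x|)$ and $\Phi(0)=0$, and apply (1) again. ∎

*Proof of Theorem 2.* Here $r=\infty$. First we determine the form of the metric $g$ at a puncture. We use three results from [Sc].

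* The local monodromy is quasi-unipotent.
* If it is unipotent, the Hodge bundles extend to subbundles of the canonical extension.
* The Hodge norms of holomorphic sections of that extension, and of its dual, grow at most like a power of $-\log|z|$.

Pass to a finite cover of a punctured disk on which the monodromy is $e^N$ with $N$ nilpotent. Let $z=e^{-y+i\theta}$ be the coordinate, and set $s=1/y$. Take a generator $\Omega$ of the extended line bundle. Up to a constant factor, the curvature formula gives
$$g=\frac{\|\Omega\wedge z\partial_z\Omega\|^2}{\|\Omega\|^4}\,(dy^2+d\theta^2).$$
Write $\Omega\wedge z\partial_z\Omega=z^a\Omega'$, where $\Omega'$ is a section of the canonical extension of the exterior square which does not vanish at 0.

Both $\Omega$ and $\Omega'$ are of pure Hodge type, so their norms are computed by the flat polarization. Both have the form $\exp\big(\frac{\log z}{2\pi i}N\big)\xi(z)$ with $\xi$ holomorphic. Hence each squared norm is
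$$\sum_{j=0}^mA_j(z)y^j,$$
with $A_j$ real analytic near 0. By the bound for dual sections, it is at least a negative power of $y$. So not all $A_j(0)$ vanish.

Let $l$ be the largest index with $A_l(0)\ne0$. Set $\tau=s^{-m-4}e^{-1/s}$ for $s>0$, and $\tau=0$ for $s\le0$. Since $|z|=s^{m+4}\tau$, the sum equals
$$y^l\big(n_0(s)+s^4\tau\,n_1(s,\theta,\tau)\big),$$
with $n_0,n_1$ analytic and $n_0(0)>0$. Taking the quotient, we obtain
$$g=\rho^2u\,(dy^2+d\theta^2),\qquad\rho=e^{-ay}y^b,\qquad u=u_0(s)+s^4v(s,\theta).$$
Here $b$ is a constant, $u_0$ is analytic with $u_0(0)>0$, and $v$ is of class $A^\infty$ and vanishes for $s\le0$. Since $g$ and $\rho$ descend from the finite cover, so do $u$ and $v$. From now on $\theta$ runs over the corresponding quotient circle.

Since $ds^2=s^4dy^2$, we have
$$g=\rho^2(u_0-s^4)\,dy^2+\rho^2h,\qquad h=(1+v)\,ds^2+u\,d\theta^2.\tag{8}$$
Choose $s_0>0$ so that $u_0-s^4$ and $h$ are positive on the compact annulus $|s|\le s_0$.

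Index the punctures by $\nu\ge1$, and take their neighborhoods $s<s_0$ disjoint. Choose nonnegative $A^\infty$ functions with $\chi_0^2+\sum\chi_\nu^2=1$, where $\chi_\nu$ is a definable function of $s$ near the $\nu$-th puncture, equals 1 for $s\le s_0/3$, and is supported in $s\le2s_0/3$. Set
$$E=d\chi_0^2+\sum_\nu d(\chi_\nu\rho_\nu)^2.$$
On each end, $E$ is $dy^2$ times a function of $s$ which is $O(\rho^2)$. So for small $\delta>0$ the form $g-\delta^2E$ is positive, and on the $\nu$-th end
$$\rho^2(u_0-s^4)\,dy^2-\delta^2E=\phi_\nu(s)^2ds^2,$$
with $\phi_\nu$ positive, smooth and definable. The function $R_\nu=\int_s^{s_0}\chi_\nu\phi_\nu\,ds$, extended by zero, is smooth and definable in $\mathcal R_\infty$.

Lemma 1 gives injective maps of norm $\delta$: a map $F_0$ inducing $g-\delta^2E$ near the compact support of $\chi_0$, and maps $F_\nu$ inducing $h$ on the annuli. Set
$$f=\big(\chi_0F_0,(\chi_\nu\rho_\nu F_\nu)_\nu,(R_\nu)_\nu\big).$$
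This map is definable, and $|df|^2=g$ by (1) and (8). It is injective, since it determines which of the $\chi$'s are positive and the values of the corresponding $F$'s. As a point tends to the $\nu$-th puncture, $R_\nu$ tends to its supremum, which it does not attain. Hence $f$ is a homeomorphism onto its image. ∎

*Proof of Theorem 3.* Let $x+iy$ be the coordinate at the cusp $\infty$, where $x$ has period $l$. Let $\theta$ be the angle of the tangent vector. The Sasaki metric is
$$\frac{dx^2+dy^2}{y^2}+\Big(d\theta+\frac{dx}y\Big)^2.$$
Assume that $f$ is a $C^1$ isometric immersion which is definable for $0\le x\le l$, $0\le\theta\le1$ and large $y$. Set $v=f_\theta$ and $w=yf_x$. Then
$$|v|=1,\qquad|w|=\sqrt2,\qquad\langle v,w\rangle=1,\qquad\int_0^lw\,dx=0.$$
Set $V(x,y,\theta)=v(x,y,\theta)-v(0,y,\theta)$. It follows that for every large $y$,
$$l=\int_0^1\!\!\int_0^l\langle V,w\rangle\,dx\,d\theta\le\sqrt2\int_0^1\!\!\int_0^l|V|\,dx\,d\theta.\tag{9}$$

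The map $V$ is bounded and definable. By the monotonicity theorem, it has a pointwise limit $V_\infty(x,\theta)$ as $y\to\infty$. For each $x$ and each $t\in[0,1]$,
$$\int_0^tV\,d\theta=f(x,y,t)-f(0,y,t)-f(x,y,0)+f(0,y,0)=O(1/y).$$
By dominated convergence, $\int_0^tV_\infty\,d\theta=0$ for all $x$ and $t$. Hence $V_\infty=0$ almost everywhere. The right side of (9) therefore tends to 0, which is a contradiction. ∎
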